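\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\mx}[1]{\lvert #1\rvert_{\infty}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Moderate growth via matrix coefficients]
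{Moderate growth of \texorpdfstring{\lowercase{$(k,c)$}}{(k,c)} model functions via matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho$ be a $(k,c)$ representation of $\GL_{kc}$ over a $p$-adic field. Kaplan recently
showed that the $(k,c)$ model of $\rho$ consists of functions of moderate growth. We give a short
and elementary proof, by writing these functions as integrals of ordinary matrix coefficients over
explicit compact groups. The proof needs no assumption on the wave front set, and applies to every
representation of finite length whose space of $(k,c)$ functionals is finite-dimensional. We also
recover the uniformity of the exponent and the gauge estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $F$ be a $p$-adic field and $\psi$ a nontrivial character of its additive group. Given
integers $k,c\ge1$, put $n=kc$ and $G=\GL_n(F)$, and view an $n\times n$ matrix $x$ as an array
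$(x_{ij})_{1\le i,j\le k}$ of $c\times c$ blocks. The block upper triangular elements of $G$ form
a parabolic subgroup $P=M\ltimes U$, and
\[
\psi_k(u)=\psi(\tr u_{12}+\tr u_{23}+\dots+\tr u_{k-1,k})
\]
is a character of $U$. For a smooth representation $(\rho,\cV_\rho)$ of $G$ and
$\lambda\in\Hom_U(\rho,\psi_k)$, consider the functions
\[
W_\xi(g)=\lambda(\rho(g)\xi),\qquad \xi\in\cV_\rho,\ g\in G.
\]
We measure their growth by the height $\norm g$, the largest absolute value of an entry of $g$ or
of $g^{-1}$.

\begin{theorem}[see Theorem~\ref{thm:mg}]\label{thm:intromg}
Assume that $\rho$ has finite length and that $\Hom_U(\rho,\psi_k)$ is finite-dimensional. Then
there is $D\ge0$, depending only on $\rho$, such that $\abs{W_\xi(g)}\norm g^{-D}$ is bounded on
$G$ for every $\lambda$ and $\xi$.
\end{theorem}

A representation $\rho$ of finite length is a \emph{$(k,c)$ representation} when
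$\dim\Hom_U(\rho,\psi_k)=1$ and the only maximal orbit in its wave front set is $(k^c)$. For these
representations Theorem~\ref{thm:intromg} is the main result of Kaplan
\cite[Theorems~1.1 and~6.5]{Kap26}. He proved in addition that for the representations
$\rho_c(\tau)$ of \cite{CFGK23}, the exponent $D$ is controlled by $k$, $c$ and the cuspidal
exponents of $\tau$. Theorem~\ref{thm:mg} contains this statement, with an explicit $D$.

If $\rho$ is a $(k,c)$ representation, then $\lambda$ transforms under the diagonal copy of
$\GL_c(F)$ in $M$ by a character $\eta_\rho$, and moderate growth leads to the second main result
of \cite{Kap26}. Write $\Oo$ for the ring of integers of $F$.

\begin{theorem}[see Theorem~\ref{thm:gauge}]\label{thm:introgauge}
For a $(k,c)$ representation $\rho$ and $\xi\in\cV_\rho$, one can find $\gamma(\xi)\ge0$ and a
lattice in $\Mat_c(F)$, with characteristic function $\phi$, such that
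\[
\abs{W_\xi(um\kappa)}\le\gamma(\xi)\,\abs{\eta_\rho(m_k)}
\prod_{i=1}^{k-1}\abs{\det(m_k^{-1}m_i)}^{-D}\phi(m_{i+1}^{-1}m_i)
\]
whenever $u\in U$, $m=\diag(m_1,\dots,m_k)\in M$ and $\kappa\in\GL_n(\Oo)$.
\end{theorem}

For $c=1$ these bounds follow from the classical asymptotics of Whittaker functions, and for
$(2,c)$ representations they follow from Jacquet and Rallis \cite[\S6.2]{JR96}. Kaplan's proof of
the general case passes through a second model. He derives the existence of a Zelevinsky model
from the condition on the wave front set, using \cite{Zel80,MW87,GGS17}. He then bounds that model
by the asymptotic expansions of \cite{LM09,CM15}, and returns to the $(k,c)$ model by the
transition map of Lapid and Mao \cite{LM20}, which has to be proved injective and then estimated.
He also gives a global proof, which is limited to $\rho_c(\tau)$ with $\tau$ a local component of
a cuspidal automorphic representation.

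None of these ingredients is needed here. We show that there is a \emph{smooth} functional $\mu$
on $\cV_\rho$ such that
\begin{equation}\label{eq:introformula}
W_\xi(g)=\int_{U_r}\mu(\rho(ug)\xi)\,\psi_k(u)^{-1}\,du .
\end{equation}
Here $U_r$ is a compact open subgroup of $U$ whose entries are bounded by a fixed power of
$\norm g$, up to a constant depending on $\xi$. Thus $W_\xi$ inherits moderate growth from a
matrix coefficient. Formula \eqref{eq:introformula} rests on one computation with matrices,
Lemma~\ref{lem:intertwining}. The only theorem of representation theory used in the proof of
Theorem~\ref{thm:intromg} is that representations of finite length are admissible.

The tools behind \eqref{eq:introformula} are old. The approximation of $(U,\psi_k)$ by characters
of compact open subgroups of $G$ is due to Howe and to Rodier \cite{Rod75} in the Whittaker case,
and to M\oe glin and Waldspurger \cite{MW87} for general nilpotent orbits (see also \cite{Var14}).
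In these papers the corresponding isotypic spaces are compared with the twisted Jacquet module, in
order to interpret the leading coefficients of the character expansion. Our
Lemma~\ref{lem:descent} is an explicit variant of the injectivity step in that comparison; what
matters for us is that it holds at every level and in every smooth representation. For $c=1$ and
irreducible $\rho$, formula \eqref{eq:introformula} with an unspecified large subgroup in place of
$U_r$ is the stable integral of Lapid and Mao \cite[Proposition~2.3]{LM15}. Quantitative
stabilization results were recently deduced in \cite{GLMS26} from support bounds for supercuspidal
matrix coefficients. We do not use the results of these works.

After the preliminaries of \S~\ref{sec:prelim}, we bound matrix coefficients in \S~\ref{sec:mc}
and establish the integral formula in \S~\ref{sec:formula}. The two theorems are proved in
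\S~\ref{sec:mg} and \S~\ref{sec:gauge}. We do not revisit the central extensions or the
applications treated in \cite{Kap26}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\varpi$ be a uniformizer of $F$ and $q$ the size of the residue field, with
$\abs\varpi=q^{-1}$. We call $\psi$ unramified if it is trivial on $\Oo$ but not on
$\varpi^{-1}\Oo$. Set $K=\GL_n(\Oo)$ and $K(r)=I_n+\varpi^r\Mat_n(\Oo)$ for $r\ge1$. The Haar
measure of $U$ is normalized by $\vol(U\cap K)=1$. If $Q$ is a standard parabolic subgroup of $G$,
with unipotent radical $V$ and opposite $\overline Q$, Gaussian elimination gives the Iwahori
factorization
\begin{equation}\label{eq:iwahori}
K(r)=(K(r)\cap V)\,(K(r)\cap\overline Q).
\end{equation}

Representations are smooth and complex, and $\rho^\vee$ is the smooth dual of $\rho$. A vector has
\emph{level $r$} if it is fixed by $K(r)$; we do not require $r$ to be minimal. Parabolic
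induction is normalized, and is written $\Ind$ or $\times$. We put $\nu=\abs{\det}$.

\subsection{The height}
Write $\mx x$ for the largest absolute value of an entry of a matrix $x$. Then
$\mx{xy}\le\mx x\mx y$, and $\norm g=\max(\mx g,\mx{g^{-1}})$. Hence the height is
submultiplicative and bi-$K$-invariant, with values in $\{1,q,q^2,\dots\}$. If $\norm g=q^l$, then
$g^{-1}K(r+2l)g\subset K(r)$. Therefore
\begin{equation}\label{eq:level}
\xi\text{ has level }r\quad\Longrightarrow\quad
\rho(g)\xi\text{ has level }r+2\log_q\norm g .
\end{equation}

\subsection{Representations of type \texorpdfstring{$(k,c)$}{(k,c)}}\label{ssec:kc}
The twisted Jacquet module $J_{U,\psi_k}(\rho)$ is $\cV_\rho$ modulo the span of all
$\rho(u)\xi-\psi_k(u)\xi$, with $u\in U$ and $\xi\in\cV_\rho$. Its linear dual is
$\Hom_U(\rho,\psi_k)$. The elements $\diag(a,\dots,a)$, $a\in\GL_c(F)$, preserve $\psi_k$. So when
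$\dim\Hom_U(\rho,\psi_k)=1$, there is a character $\eta_\rho$ of $\GL_c(F)$ with
\begin{equation}\label{eq:eta}
W_\xi(\diag(a,\dots,a)g)=\eta_\rho(a)W_\xi(g).
\end{equation}

The next two definitions are needed only for the uniformity of $D$. Let $\tau$ be an irreducible
generic representation of $\GL_k(F)$. For unitary $\tau$, the product
$\tau\nu^{(1-c)/2}\times\tau\nu^{(3-c)/2}\times\dots\times\tau\nu^{(c-1)/2}$ has a unique
irreducible subrepresentation, denoted $\rho_c(\tau)$. An arbitrary $\tau$ has the form
$\tau_1\nu^{a_1}\times\dots\times\tau_d\nu^{a_d}$ with tempered $\tau_i$ and $a_1>\dots>a_d$, and
one sets $\rho_c(\tau)=\rho_c(\tau_1)\nu^{a_1}\times\dots\times\rho_c(\tau_d)\nu^{a_d}$. This is a
$(k,c)$ representation \cite[Theorem~4]{CFGK23}.

As in \cite{Kap26}, a \emph{cuspidal exponent} of $\tau$ is the central character $\omega$ of an
irreducible subquotient of an unnormalized Jacquet module of $\tau$ along a standard parabolic
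subgroup. Its \emph{real parts} are the numbers $s_i$ defined by
$\abs{\omega(\diag(z_1I_{n_1},\dots,z_lI_{n_l}))}=\prod_i\abs{z_i}^{s_i}$.

\section{Moderate growth of matrix coefficients}\label{sec:mc}

For $E\ge0$, we say that $\rho$ has \emph{growth at most $E$} if
$\abs{\mu(\rho(g)\xi)}\norm g^{-E}$ is bounded on $G$ for every $\xi\in\cV_\rho$ and every smooth
functional $\mu$. Both lemmas of this section are standard (cf.\ \cite[\S I.4]{Wal03}), and we
include proofs for completeness. The second is used only for the uniformity of $D$.

\begin{lemma}\label{lem:mc}
A representation $\rho$ of $G$ of finite length has growth at most $E$ for some $E$.
\end{lemma}

\begin{proof}
Since $\rho$ is admissible, $\rho^\vee$ has finite length as well. Choose $r$ so that both are
generated by their vectors of level $r$. The height being submultiplicative, we may assume that
$\xi$ and $\mu$ have level $r$. Let $p$ be the operator of averaging over $K(r)$, and consider
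$T(g)=p\rho(g)p$ on the finite-dimensional space $p\cV_\rho$. As $\mu(\rho(g)\xi)=\mu(T(g)\xi)$,
it suffices to bound an operator norm of $T(g)$. Since $p$ commutes with $K$, the Cartan
decomposition reduces this to the elements
\[
t=\diag(\varpi^{b_1},\dots,\varpi^{b_n}),\qquad b_1\ge\dots\ge b_n .
\]
For two such elements, \eqref{eq:iwahori} for the Borel subgroup gives
$tK(r)t'\subset K(r)tt'K(r)$, so $T(t)T(t')=T(tt')$. Now $t$ is a product of
$b_1-b_n+\abs{b_n}\le3\log_q\norm t$ factors taken from the finite set consisting of
$\varpi^{-1}I_n$ and the $\diag(\varpi I_i,I_{n-i})$, $1\le i\le n$. If $R\ge1$ bounds the norm of
$T$ on this set, then $E=3\log_qR$ will do.
\end{proof}

\begin{lemma}\label{lem:uniform}
If the real parts of the cuspidal exponents of $\tau$ lie in $[-A_\tau,A_\tau]$, then
$\rho_c(\tau)$ has growth at most $nB$, where $B=A_\tau+(k+c)/2$.
\end{lemma}

\begin{proof}
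An irreducible representation embeds in a product of irreducible supercuspidal ones, and any such
product of which it is a subquotient has the same factors up to order
\cite[Theorems~2.5 and~2.9]{BZ77}. Embed $\tau$ in
$\sigma_1\nu^{d_1}\times\dots\times\sigma_l\nu^{d_l}$, with $\sigma_i$ a unitary supercuspidal
representation of $\GL_{n_i}(F)$ and $d_i$ real. By Frobenius reciprocity, $\tau$ has a cuspidal
exponent with real parts $n_i\big(d_i+\frac12\sum_{j>i}n_j-\frac12\sum_{j<i}n_j\big)$. Hence
$\abs{d_i}\le A_\tau+k/2$. By its definition and the exactness of induction, $\rho_c(\tau)$ embeds
in the product, in some order, of the $\sigma_i\nu^{d_i+j}$ with $1\le i\le l$ and
$j=\frac{1-c}2,\frac{3-c}2,\dots,\frac{c-1}2$. Write this product as $\Ind_Q^G\sigma$, where
$Q=L\ltimes V$. Since $\abs{d_i+j}\le B$, every matrix coefficient of $\sigma$ is
$O(\norm m^{nB})$ for $m\in L$.

A matrix coefficient of $\rho_c(\tau)$ is also one of $\Ind_Q^G\sigma$, so it has the form
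\[
g\longmapsto\int_K\langle\varphi(\kappa g),\varphi^\vee(\kappa)\rangle\,d\kappa,\qquad
\varphi\in\Ind_Q^G\sigma,\quad\varphi^\vee\in\Ind_Q^G\sigma^\vee .
\]
Write $\kappa g\in Vm_\kappa K$ with $m_\kappa\in L$. Comparing diagonal blocks gives
$\norm{m_\kappa}\le\norm g$. Since $\varphi$ and $\varphi^\vee$ take finitely many values on $K$,
the matrix coefficient is bounded by a constant times
$\norm g^{nB}\int_K\delta_Q^{1/2}(m_\kappa)\,d\kappa$, where $\delta_Q$ is the modulus character.
The last integral is bounded in $g$, being a matrix coefficient of the unitary representation
$\Ind_Q^G1$.
\end{proof}

\section{An integral formula for the \texorpdfstring{$(k,c)$}{(k,c)} functional}\label{sec:formula}

In this section $\psi$ is unramified and $\rho$ is any smooth representation of $G$. For $r\ge1$
put $t_r=\diag(\varpi^{2r}I_c,\varpi^{4r}I_c,\dots,\varpi^{2kr}I_c)$ and, following
\cite{Rod75,MW87},
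\[
H_r=t_rK(r)t_r^{-1}
=\big\{I_n+x:\ x_{ij}\in\varpi^{(2(i-j)+1)r}\Mat_c(\Oo)\ \text{for all }i,j\big\},
\qquad U_r=U\cap H_r .
\]
The groups $U_r$ increase with $r$ and exhaust $U$. Reading off the blocks, we find
\begin{equation}\label{eq:size}
\norm u\le q^{2(k-1)r}\quad(u\in U_r),\qquad\vol(U_r)=q^{\fd r},
\end{equation}
where
\begin{equation}\label{eq:d}
\fd=c^2\sum_{1\le i<j\le k}\big(2(j-i)-1\big)=\frac{c^2k(k-1)(2k-1)}6 .
\end{equation}
By \eqref{eq:iwahori}, and since $2(i-j)+1\ge1$ for $i\ge j$,
\begin{equation}\label{eq:factor}
H_r=U_r\,(H_r\cap\overline P),\qquad H_r\cap\overline P\subset K(r).
\end{equation}

Let $f\in\Mat_n(F)$ have the blocks $f_{i+1,i}=I_c$ and all other blocks zero, and define a
function on $G$ by $\chi(g)=\psi(\tr(fg))=\psi(\sum_i\tr g_{i,i+1})$. It equals $\psi_k$ on $U$
and $1$ on $\overline P$. Moreover
\begin{equation}\label{eq:chi}
\chi\big(t_r(I_n+x)t_r^{-1}\big)=\psi\big(\varpi^{-2r}\tr(fx)\big),\qquad
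x\in\varpi^r\Mat_n(\Oo).
\end{equation}
The product of two such matrices $x$ lies in $\varpi^{2r}\Mat_n(\Oo)$, so $\chi$ restricts to a
character of $H_r$.

We first determine which elements of $U$ intertwine this character. The proof combines the usual
duality argument for intertwining (as in \cite{How77}) with the injectivity of
$\operatorname{ad}f$ on the Lie algebra of $U$.

\begin{lemma}\label{lem:intertwining}
Let $u\in U$. If $\chi(uhu^{-1})=\chi(h)$ for all $h\in H_r\cap u^{-1}H_ru$, then $u\in U_r$.
\end{lemma}

\begin{proof}
Put $v=t_r^{-1}ut_r=I_n+z$ and $\Lambda=\varpi^r\Mat_n(\Oo)$. We must show that $z\in\Lambda$. By
\eqref{eq:chi}, the hypothesis says that $v^{-1}fv-f$ annihilates $\Lambda\cap v^{-1}\Lambda v$
under the pairing $(x,x')\mapsto\psi(\varpi^{-2r}\tr(xx'))$ on $\Mat_n(F)$. The lattices $\Lambda$
and $v^{-1}\Lambda v$ are self-dual for this pairing, so the annihilator of their intersection is
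their sum. Thus $v^{-1}fv-f\in\Lambda+v^{-1}\Lambda v$, and multiplying by $v$ on the left,
\[
y:=fz-zf=fv-vf\in v\Lambda+\Lambda v .
\]
Hence $\mx y\le q^{-r}\max(1,\mx z)$. On the other hand, $z$ is strictly block upper triangular,
and the equation $y=fz-zf$ gives
\[
z_{i,j+1}=z_{i-1,j}-y_{ij}\qquad(1\le i\le j<k),
\]
where $z_{0,j}=0$. Induction on $i$ and the ultrametric inequality yield $\mx z\le\mx y$. So
$\mx z\le q^{-r}\max(1,\mx z)$, and as $q^{-r}<1$ this forces $\mx z\le q^{-r}$.
\end{proof}

Define operators on $\cV_\rho$ by
\[
e_r=\int_{H_r}\chi(h)^{-1}\rho(h)\,dh,\qquad A_r=\int_{U_r}\psi_k(u)^{-1}\rho(u)\,du,
\]
where $dh$ has total mass $1$ and $du$ is the Haar measure of $U$. They satisfy
\begin{equation}\label{eq:equiv}
e_r\rho(h)=\rho(h)e_r=\chi(h)e_r\quad(h\in H_r),\qquad
A_r\rho(u)=\psi_k(u)A_r\quad(u\in U_r).
\end{equation}

\begin{lemma}\label{lem:descent}
If $\xi\in\cV_\rho$ has level $r$, then $e_rA_s\xi=A_r\xi$ for all $s\ge r$.
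\end{lemma}

\begin{proof}
The group $H_r\cap\overline P$ fixes $\xi$, and $\chi$ is trivial on it. So \eqref{eq:factor}
gives $A_r\xi=\vol(U_r)e_r\xi$. Since $A_sA_r=\vol(U_r)A_s$ by \eqref{eq:equiv}, it follows that
$A_s\xi=A_se_r\xi$, whence
\[
e_rA_s\xi=\int_{U_s}\psi_k(u)^{-1}\,e_r\rho(u)e_r\xi\,du .
\]
For $h\in H_r\cap u^{-1}H_ru$, \eqref{eq:equiv} gives
\[
\chi(h)\,e_r\rho(u)e_r=e_r\rho(uh)e_r=\chi(uhu^{-1})\,e_r\rho(u)e_r .
\]
By Lemma~\ref{lem:intertwining}, the integrand therefore vanishes outside $U_r$. On $U_r$ it
equals $e_r\xi$. The integral is thus $\vol(U_r)e_r\xi=A_r\xi$.
\end{proof}

\begin{proposition}\label{prop:formula}
Assume that $\Hom_U(\rho,\psi_k)$ is finite-dimensional, and let $\lambda$ belong to it. There are
$r_0\ge1$ and a smooth functional $\mu$ on $\cV_\rho$ such that for every $r\ge r_0$ and every
$\xi$ of level $r$,
\[
\lambda(\xi)=\int_{U_r}\mu(\rho(u)\xi)\,\psi_k(u)^{-1}\,du .
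\]
\end{proposition}

\begin{proof}
The space $J_{U,\psi_k}(\rho)$ is finite-dimensional, so for some $r_0$ the vectors of level $r_0$
map onto it. Put $\mu=\vol(U_{r_0})^{-1}\lambda\circ e_{r_0}$. This functional is smooth, because
it is invariant under the open subgroup $\ker(\chi|_{H_{r_0}})$.

Let $\xi$ have level $r\ge r_0$, and choose $\xi_0$ of level $r_0$ with the same image in
$J_{U,\psi_k}(\rho)$. Then $\xi-\xi_0$ is a finite sum of vectors
$\rho(u_i)\xi_i-\psi_k(u_i)\xi_i$. Take $s\ge r$ such that $U_s$ contains all the $u_i$. By
\eqref{eq:equiv}, $A_s\xi=A_s\xi_0$. We apply $e_r$ and then $e_{r_0}$, using
Lemma~\ref{lem:descent} each time:
\[
A_r\xi=A_r\xi_0,\qquad e_{r_0}A_r\xi=e_{r_0}A_r\xi_0=A_{r_0}\xi_0 .
\]
Hence $\mu(A_r\xi)=\vol(U_{r_0})^{-1}\lambda(A_{r_0}\xi_0)=\lambda(\xi_0)=\lambda(\xi)$.
\end{proof}

\section{Moderate growth of \texorpdfstring{$(k,c)$}{(k,c)} model functions}\label{sec:mg}

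From now on $\psi$ is again an arbitrary nontrivial character. Recall the integer $\fd$ of
\eqref{eq:d}.

\begin{theorem}\label{thm:mg}
Let $\rho$ be a representation of $G$ of finite length with $\dim\Hom_U(\rho,\psi_k)<\infty$, for
instance a $(k,c)$ representation. Choose $E$ such that $\rho$ has growth at most $E$
(Lemma~\ref{lem:mc}), and put
\[
D=2\fd+(4k-3)E .
\]
\begin{enumerate}[leftmargin=*,label=(\arabic*),ref=(\arabic*)]
\item\label{it:mg1} Given $\lambda\in\Hom_U(\rho,\psi_k)$ and $\xi\in\cV_\rho$, there is
$C(\xi)\ge0$ such that $\abs{W_\xi(g)}\le C(\xi)\norm g^D$ for all $g\in G$.
\item\label{it:mg2} If $\rho=\rho_c(\tau)$ and the real parts of the cuspidal exponents of $\tau$
lie in $[-A_\tau,A_\tau]$, one may take
\[
D=2\fd+(4k-3)kc\Big(A_\tau+\frac{k+c}2\Big),
\]
which depends only on $A_\tau$, $k$ and $c$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part~\ref{it:mg2} follows from part~\ref{it:mg1} and Lemma~\ref{lem:uniform}. For
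part~\ref{it:mg1}, suppose first that $\psi$ is unramified, and take $r_0$ and $\mu$ from
Proposition~\ref{prop:formula}. Let $\xi$ have level $r_1\ge r_0$, and choose $C$ with
$\abs{\mu(\rho(g)\xi)}\le C\norm g^E$ for all $g$. Given $g$, define $r$ by
$q^r=q^{r_1}\norm g^2$. By \eqref{eq:level} the vector $\rho(g)\xi$ has level $r$, so
Proposition~\ref{prop:formula} gives \eqref{eq:introformula}. By \eqref{eq:size},
\[
\abs{W_\xi(g)}\le\int_{U_r}\abs{\mu(\rho(ug)\xi)}\,du
\le C\,q^{\fd r}\big(q^{2(k-1)r}\norm g\big)^E
=C\,q^{r_1(\fd+2(k-1)E)}\,\norm g^{D}.
\]

For general $\psi$, choose $a\in F^\times$ such that $\psi'(x)=\psi(ax)$ is unramified, and let
$t=\diag(a^{k-1}I_c,\dots,aI_c,I_c)$. The map $\lambda\mapsto\lambda'=\lambda\circ\rho(t)$ is an
isomorphism from $\Hom_U(\rho,\psi_k)$ onto $\Hom_U(\rho,\psi'_k)$, and
$W_\xi(g)=\lambda'(\rho(t^{-1}g)\xi)$. Since $\norm{t^{-1}g}\le\norm t\norm g$, the bound holds
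with the same $D$.
\end{proof}

\begin{remark}
If $\rho$ is also unitary, its matrix coefficients are bounded, so one may take
$D=2\fd=c^2k(k-1)(2k-1)/3$.
\end{remark}

\begin{remark}
The finiteness assumption cannot be dropped. Suppose that $\rho$ has finite length and
$\dim J_{U,\psi_k}(\rho)=\infty$. As $\rho$ is finitely generated, there are a vector $\xi$ and
elements $g_1,g_2,\dots$ of $G$ such that the $\rho(g_i)\xi$ have linearly independent images in
$J_{U,\psi_k}(\rho)$. Then some $\lambda\in\Hom_U(\rho,\psi_k)$ satisfies
$W_\xi(g_i)=i\norm{g_i}^i$ for all $i$, and this $W_\xi$ is not of moderate growth.
\end{remark}

\section{The gauge estimate}\label{sec:gauge}

The passage from moderate growth to the gauge estimate is the one in \cite[\S7]{Kap26}. We include
the short argument.

\begin{theorem}\label{thm:gauge}
Let $\rho$ have finite length with $\dim\Hom_U(\rho,\psi_k)=1$, and let $D$ be as in
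Theorem~\ref{thm:mg}. For each $\xi\in\cV_\rho$ there are $\gamma(\xi)\ge0$ and a lattice in
$\Mat_c(F)$, with characteristic function $\phi$, such that
\[
\abs{W_\xi(um\kappa)}\le\gamma(\xi)\,\abs{\eta_\rho(m_k)}
\prod_{i=1}^{k-1}\abs{\det(m_k^{-1}m_i)}^{-D}\phi(m_{i+1}^{-1}m_i)
\]
for all $u\in U$, $m=\diag(m_1,\dots,m_k)\in M$ and $\kappa\in K$.
\end{theorem}

\begin{proof}
The function $\abs{W_\xi}$ is left $U$-invariant, and the $K$-orbit of $\xi$ is finite, so we may
assume $u=\kappa=I_n$. By \eqref{eq:eta} we may also assume $m_k=I_c$. Let $\xi$ have level $r$,
and suppose $W_\xi(m)\ne0$. For $X\in\varpi^r\Mat_c(\Oo)$, the element of $U$ with $X$ in the
block $(i,i+1)$ and zeros in the other off-diagonal blocks fixes $\xi$. Conjugating it by $m$
gives
\[
W_\xi(m)=\psi\big(\tr(m_{i+1}^{-1}m_iX)\big)W_\xi(m).
\]
Hence the matrices $m_{i+1}^{-1}m_i$ lie in a lattice depending only on $r$ and $\psi$; let $\phi$
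be its characteristic function. As $m_k=I_c$, the entries of all the $m_i$ are then bounded, and
so are their determinants and cofactors. By Cramer's rule,
$\norm{m_i}\le C'\abs{\det m_i}^{-1}$ with $C'$ independent of $m$. It remains to insert
$\norm m\le\prod_{i<k}\norm{m_i}$ into the bound $\abs{W_\xi(m)}\le C(\xi)\norm m^D$ of
Theorem~\ref{thm:mg}.
\end{proof}

The two forms of the estimate stated in \cite[Theorem~1.2]{Kap26} are obtained by using
$\phi\le1$, and, for $k\ge2$, by absorbing $\gamma(\xi)$ into one of the factors $\phi$.

\begin{thebibliography}{GLMS26}

\bibitem[BZ77]{BZ77}
I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups.
I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 441--472.

\bibitem[CFGK23]{CFGK23}
Y.~Cai, S.~Friedberg, D.~Gourevitch and E.~Kaplan, \emph{The generalized doubling method: $(k,c)$
models}, Proc. Amer. Math. Soc. \textbf{151} (2023), 2831--2845.

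\bibitem[CM15]{CM15}
J.~W. Cogdell and N.~Matringe, \emph{The functional equation of the Jacquet--Shalika integral
representation of the local exterior-square $L$-function}, Math. Res. Lett. \textbf{22} (2015),
697--717.

\bibitem[GGS17]{GGS17}
R.~Gomez, D.~Gourevitch and S.~Sahi, \emph{Generalized and degenerate Whittaker models}, Compos.
Math. \textbf{153} (2017), 223--256.

\bibitem[GLMS26]{GLMS26}
I.~Glazer, E.~Lapid, Z.~Mao and M.~Shusterman, \emph{Linear support bounds for supercuspidal
matrix coefficients of $p$-adic groups}, arXiv:2611.27688 (2026).

\bibitem[How77]{How77}
R.~Howe, \emph{Tamely ramified supercuspidal representations of $\mathrm{Gl}_n$}, Pacific J. Math.
\textbf{73} (1977), 437--460.

\bibitem[JR96]{JR96}
H.~Jacquet and S.~Rallis, \emph{Uniqueness of linear periods}, Compositio Math. \textbf{102}
(1996), 65--123.

\bibitem[Kap26]{Kap26}
E.~Kaplan, \emph{Bounds for $(k,c)$ model functions over $p$-adic fields}, arXiv:2610.14744
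(2026).

\bibitem[LM09]{LM09}
E.~Lapid and Z.~Mao, \emph{On the asymptotics of Whittaker functions}, Represent. Theory
\textbf{13} (2009), 63--81.

\bibitem[LM15]{LM15}
E.~Lapid and Z.~Mao, \emph{A conjecture on Whittaker--Fourier coefficients of cusp forms},
J. Number Theory \textbf{146} (2015), 448--505.

\bibitem[LM20]{LM20}
E.~Lapid and Z.~Mao, \emph{Local Rankin--Selberg integrals for Speh representations}, Compos.
Math. \textbf{156} (2020), 908--945.

\bibitem[MW87]{MW87}
C.~M\oe glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des
groupes $p$-adiques}, Math. Z. \textbf{196} (1987), 427--452.

\bibitem[Rod75]{Rod75}
F.~Rodier, \emph{Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, Non-commutative
harmonic analysis, Lecture Notes in Math., vol.~466, Springer, 1975, 151--171.

\bibitem[Var14]{Var14}
S.~Varma, \emph{On a result of Moeglin and Waldspurger in residual characteristic $2$}, Math. Z.
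\textbf{277} (2014), 1027--1048.

\bibitem[Wal03]{Wal03}
J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es
Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

\bibitem[Zel80]{Zel80}
A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. II. On irreducible
representations of $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 165--210.

\end{thebibliography}

\end{document}
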